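# A Liouville theorem for Hamiltonian potential systems with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the system $u=K[G(x,v)]$, $v=K[F(x,u)]$ has no positive solution of locally finite energy when the nonlinearities are monotone and satisfy a strictly subcritical Pohozaev inequality. Nothing is assumed about the solution at infinity. This strengthens a recent theorem of Hu, Long and Zou by removing its Dini hypothesis, the continuity and positivity of the coefficients, the superlinearity hypothesis and the product structure. The kernels include Green functions of $-\Delta+V$ with inverse-square potentials of either sign.

## 1. Introduction

Let $n\ge1$ and $\mathbb R^n_*=\mathbb R^n\setminus\{0\}$. By a *solution* we mean a pair of positive functions $u,v\in C(\mathbb R^n_*)$ such that

$$u(x)=\int K(x,y)G(y,v(y))\,dy,\qquad v(x)=\int K(x,y)F(y,u(y))\,dy\qquad(x\ne0),\tag{1.1}$$

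$$\int_{B_1}\big(uF(x,u)+vG(x,v)\big)\,dx<\infty.\tag{1.2}$$

The model is the Hénon–Lane–Emden system, with $K=|x-y|^{-\Lambda}$, $F=|x|^Bs^q$ and $G=|x|^As^p$. Its subcritical range is

$$\Gamma:=\frac{n+A}{p+1}+\frac{n+B}{q+1}-\Lambda>0.\tag{1.3}$$

### 1.1. Previous results

For the unweighted Laplacian system, nonexistence under (1.3) was proved for radial solutions by Mitidieri [9], and in dimensions $n\le4$ in [13, 11, 14]. OpenAI [10] proved it in all dimensions, with power weights. That method was extended to fractional orders by Mei and Wei [8] and by Li, Lu and Zhang [7], and to higher orders by Le [6]. Solutions of the unweighted critical Laplacian system were classified in [4].

The most general subcritical result known to us is due to Hu, Long and Zou [5, Theorem 1.1]. They take $K=k(|x-y|)$, where $k\in C^1$ is comparable to $r^{-\lambda}$, $0<\lambda<n$, and $0\le-rk'/k\le\Lambda$. Their nonlinearities are products $F=b(x)F_0(s)$ and $G=a(x)G_0(s)$, with $F_0,G_0$ positive and locally Lipschitz, such that

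$$\begin{gathered}a(\rho x)\ge\rho^Aa(x),\qquad b(\rho x)\ge\rho^Bb(x)\qquad(\rho\ge1),\\ sF_0(s)\le(q+1)\int_0^sF_0,\qquad sG_0(s)\le(p+1)\int_0^sG_0.\end{gathered}\tag{1.4}$$

They prove nonexistence under (1.3) and two further hypotheses.

* **(D)** The coefficients $a,b$ are positive and continuous. The functions $\log a(Rx)$ and $\log b(Rx)$ have a common Dini modulus on $\{1/2\le|x|\le2\}$ for all large $R$.
* **(S)** One has $sF_0'/F_0\ge q_0>0$ and $sG_0'/G_0\ge p_0>0$, with $p_0q_0>1$. This forces $pq>1$.

They show that the Dini condition is necessary for their cutoff construction [5, Theorem 6.2]. Their Theorem 1.2 treats Green functions of $-\Delta+V$, again under (D) and (S). It does not cover general inverse-square tails or sign-changing $V$.

### 1.2. The main theorem

We consider kernels $K(x,y)=k(|x-y|)e^{\psi(x,y)}$ with the following properties.

* **(K1)** The function $k>0$ is nonincreasing, $r^Nk(r)$ is nondecreasing for some $N\ge0$, and $\int_0^Rk(r)r^{n-1}dr\le CR^nk(R)$ for $R\ge1$.
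* **(K2)** The function $\psi$ is symmetric, and $|\psi(x,y)-\psi(z,y)|\le C|x-z|/\min(|x|,|z|)$ for $x,y,z\in\mathbb R^n_*$.
* **(K3)** $K(\rho x,\rho y)\ge\rho^{-\Lambda}K(x,y)$ for $\rho\ge1$.

Let $F:\mathbb R^n_*\times(0,\infty)\to[0,\infty)$ be a Borel function, and put $\mathcal F(x,s)=\int_0^sF(x,\tau)\,d\tau$. For $B>-n$ and $q>0$, we say that $F$ has *type $(B,q)$* if the following hold.

* **(F1)** $F$ is nondecreasing in $s$. On each compact subset of its domain it is bounded, and Lipschitz in $s$ uniformly in $x$.
* **(F2)** $F(\rho x,s)\ge\rho^BF(x,s)$ for $\rho\ge1$.
* **(F3)** $\rho^n\mathcal F(\rho x,s)\ge\mathcal F(x,\rho^\kappa s)$ for $\rho\ge1$, where $\kappa=(n+B)/(q+1)$.

For smooth $F$, condition (F3) is the Pohozaev-type inequality $n\mathcal F+x\cdot\nabla_x\mathcal F\ge\kappa sF$; compare [9, 12].

**Theorem 1.** *Let $K$ satisfy (K1)–(K3). Let $F$ have type $(B,q)$ and $G$ have type $(A,p)$, with $pq\ge1$ and $\Gamma>0$. If $\psi$ is unbounded, assume also that each of $\liminf_{s\to\infty}s^{-q}F(x,s)$ and $\liminf_{s\to\infty}s^{-p}G(x,s)$ is positive on a set of positive measure. Then (1.1)–(1.2) has no solution.*

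*If $\psi$ is bounded and $A,B>\Lambda-n$, the hypothesis $pq\ge1$ can be omitted.*

Type $(B,q)$ implies type $(B,q')$ for every $q'\ge q$. Thus, for bounded $\psi$, the condition $pq\ge1$ does not require $F$ or $G$ to be superlinear.

**Corollary 2.** *Let $K$ satisfy (K1)–(K3) with $\psi$ bounded. Let $a,b\ge0$ be Borel and locally bounded on $\mathbb R^n_*$. Let $F_0,G_0\ge0$ be nondecreasing and locally Lipschitz on $(0,\infty)$. Assume (1.3) and (1.4), with $A,B\in\mathbb R$, $p,q>0$ and $pq\ge1$. Then there is no solution for $F=bF_0$, $G=aG_0$.*

*This applies to the kernels in both Theorems 1.1 and 1.2 of [5]. In both theorems, (D) can therefore be replaced by measurability and local boundedness, and (S) by monotonicity and $pq\ge1$.*

Newly covered coefficients include $|x|^A\mathbf 1_\Sigma(x/|x|)$ for any Borel set $\Sigma\subset\mathbb S^{n-1}$. They also include $1+x_1^2$, which is smooth but violates (D) when $n\ge2$. Newly covered nonlinearities include $\min(s^q,1)$ and, in Theorem 1, sums $\sum_ib_i(x)s^{q_i}$.

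**Corollary 3.** *Let $n\ge3$, and let $V$ be measurable with*

$$-c_0\le|x|^2V(x)\le C_0,\qquad c_0<(n-2)^2/4.\tag{1.5}$$

*Assume that $|x|^2V$ is nonincreasing along rays. Let $K=K_V$ be the minimal Green function of $-\Delta+V$ on $\mathbb R^n_*$. Let $F=bs^q$ and $G=as^p$, with $a,b,p,q$ as in Corollary 2 and $A,B>-n$. If (1.3) holds with $\Lambda=n-2$, there is no solution.*

This includes every Hardy potential $V=c|x|^{-2}$ with $c>-(n-2)^2/4$.

**Corollary 4.** *Let $n\ge3$. Let $F,G$ have types $(B,q)$ and $(A,p)$, with neither vanishing almost everywhere. Assume (1.3) with $\Lambda=n-2$, and either $pq\ge1$ or $A,B>-2$. Then no positive $u,v\in C(\mathbb R^n)$ satisfy $-\Delta u=G(x,v)$ and $-\Delta v=F(x,u)$ in $\mathcal D'(\mathbb R^n_*)$.*

### 1.3. Sharpness

* The inequality $\Gamma>0$ must be strict, because of the critical bubbles.
* Condition (1.2) cannot be dropped [5, Example 8.4]. The monotonicity along rays cannot be assumed only near infinity [5, Proposition 9.3].
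* In general, $pq\ge1$ is needed. Let $pq<1$, $K=|x-y|^{-\Lambda}$ and $0<2m<\Lambda<n$. Put $n+A=\Lambda+(p-1)m$ and $n+B=\Lambda+(q-1)m$. Then $u=v=|x|^{-m}$ is a solution for $F=c|x|^Bs^q$, $G=c|x|^As^p$ with a suitable $c>0$. Here $\Gamma=(\Lambda-2m)\big(\frac1{p+1}+\frac1{q+1}-1\big)>0$.
* For unbounded $\psi$, some growth condition is needed. If $V=(2n+1)|x|^{-2}$ and $F=G=1$, then $u=v=|x|^2$ is a solution for $K=K_V$.

We do not treat $\Gamma=0$ or systems with two different kernels.

### 1.4. Method and credit

Comparing pairs of intervals in the superlevel sets of the sources is the idea of [10]. Moving such intervals to increase an interaction energy goes back to continuous Steiner symmetrization [1, 2].

In [10, 5], the intervals lie on parallel lines, and long intervals are made rare by averaging over directions. These lines cross the rays, which is why regularity of the coefficients enters.

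We use only rays through the origin, where monotonicity replaces regularity. Long intervals can then carry much of the energy and must be kept. Lemma 9 isolates their contribution, and Lemma 6 shows that it has the favourable sign. These two lemmas are the main new steps. The proof of Theorem 1 is self-contained.

## 2. Preliminaries

In Sections 2–7 we assume that $pq\ge1$ and that a solution exists. Put

$$f=F(x,u),\quad g=G(x,v),\quad\beta=n+B,\quad\alpha=n+A,\quad\kappa_1=\frac\beta{q+1},\quad\kappa_2=\frac\alpha{p+1}.$$

Then $u=Kg$, $v=Kf$ and $\Gamma=\kappa_1+\kappa_2-\Lambda$.

Write $x=e^t\omega$ and $y=e^{t'}\omega'$ with $|\omega|=|\omega'|=1$. Put $h=t-t'$ and $\langle h\rangle=\min(1,|h|)$. Functions of $t$ are identified with radial functions. For $n=1$, $d\omega$ is counting measure.

The measure $d\pi=K(x,y)f(x)g(y)\,dx\,dy$ has marginals $fu\,dx$ and $gv\,dy$. Let $E$ be the image of $(fu+gv)\,dx$ under $x\mapsto t$. By (1.2) and (F1), $E((-\infty,T])<\infty$ for all $T$.

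We have

$$|x-y|^2=e^{t+t'}(2\cosh h-2\omega\cdot\omega'),\qquad|x-y|\ge c\langle h\rangle(|x|+|y|).$$

By (K2), $\psi$ is Lipschitz in $(t,t')$. Hence (K1) gives, for fixed $\omega,\omega'$ and with constants independent of them,

$$K(t_1,t_1')\le e^{C(|t_1-t_2|+|t_1'-t_2'|)}K(t_2,t_2')\quad\text{if }|t_1-t_1'|\ge|t_2-t_2'|,\tag{2.1}$$

$$|\partial_tK|+|\partial_{t'}K|\le C\langle h\rangle^{-1}K\quad\text{a.e.}\tag{2.2}$$

For a fixed $L\ge2$ and for $R\ge1$, set

$$\mathcal A_R=\{R/L\le|x|\le LR\},\qquad K_R(y)=k(R+|y|)e^{\psi(Re_1,y)}.$$

For $x\in\mathcal A_R$ and all $y$, with constants depending on $L$,

$$\begin{gathered}cK_R(y)\le K(x,y)\le C\langle h\rangle^{-N}K_R(y),\\ K_R(x)\ge cR^{-\Lambda},\qquad\int_{\mathcal A_R}K(x,y)\,dy\le CR^nK_R(x).\end{gathered}\tag{2.3}$$

Indeed, $\psi(x,y)-\psi(Re_1,y)$ is bounded, and $c\langle h\rangle(R+|y|)\le|x-y|\le L(R+|y|)$. This gives the first line. Next, $K_R(x)\ge cK(Re_1,2Re_1)\ge cR^{-\Lambda}$ by (K3). The last inequality follows from the integral condition in (K1).

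We use the standard iteration lemma [3]. Suppose that $\Theta\ge0$ is bounded on $[T,T+d]$, and that

$$\Theta(T_1)\le\tfrac12\Theta(T_2)+M(T_2-T_1)^{-m}\qquad(T\le T_1<T_2\le T+d).$$

Then $\Theta(T)\le C_mMd^{-m}$. To see this, iterate with steps $d(1-\tau)\tau^i$, where $\tau<1$ and $\tau^m>1/2$.

Finally, fix a nonincreasing Lipschitz function $\theta$ with $\theta=1$ on $[0,1/2]$ and $\theta=0$ on $[1,\infty)$. Write $\theta_r=\theta(|h|/r)$.

## 3. The long-range interaction is finite

Put $u_*(R)=\int K_Rg$ and $v_*(R)=\int K_Rf$. By (2.3),

$$u\ge c\,u_*(R)\ \text{ on }\mathcal A_R,\qquad u_*(R)\ge cR^{-\Lambda}\int_{\mathcal A_R}g,\tag{3.1}$$

and likewise for $v_*$. If $\psi$ is bounded, then $u_*$ and $v_*$ are bounded on $[1,\infty)$, since $k$ is nonincreasing.

**Lemma 5.** *For large $R$, $u_*(R)\le CR^{-\kappa_1}$ and $v_*(R)\le CR^{-\kappa_2}$. The measure $\langle h\rangle^N\pi$ is finite.*

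*Proof.* We can choose $L$ and $s_0$ so large that

$$\int_{\mathcal A_1}\mathcal F(x,s)\,dx\ge cs^{q+1}\qquad(s_0\le s<s_1).$$

If $\psi$ is unbounded, this holds with $s_1=\infty$ by the growth hypothesis. If $\psi$ is bounded, it holds for any fixed finite $s_1>s_0$, because $f$ does not vanish almost everywhere. Make the same choices for $G$.

Suppose that $u\ge s$ on $\mathcal A_R$, where $s_0R^{-\kappa_1}\le s<s_1$. Choose $\rho\in[1,R]$ with $\rho^{\kappa_1}s=\max(s,s_0)$. By (F3) and (F2),

$$\mathcal F(Rx,s)\ge\rho^{-n}(R/\rho)^B\mathcal F(x,\rho^{\kappa_1}s).$$

Integrate over $\mathcal A_1$, and use $f\ge\mathcal F(x,s)/s$ on $\mathcal A_R$. Since $\kappa_1(q+1)=\beta$, the powers of $\rho$ cancel, and

$$\int_{\mathcal A_R}f\ge cR^\beta s^q.\tag{3.2}$$

Write the lower bounds for $u$ and $v$ in (3.1) as $s_0XR^{-\kappa_1}$ and $s_0YR^{-\kappa_2}$. We may take $s_1$ larger than both for all $R$. By (3.1) and (3.2),

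$$X\ge1\ \Rightarrow\ Y\ge cR^\Gamma X^q,\qquad Y\ge1\ \Rightarrow\ X\ge cR^\Gamma Y^p.$$

Once $cR^\Gamma>1$, the inequality $X\ge1$ would give $X>Y^p>X^{pq}\ge X$. Hence $X<1$, and likewise $Y<1$.

By (2.3) and (3.1), for large $R$,

$$\int_{\{x\in\mathcal A_R\}}\langle h\rangle^Nd\pi\le Cu_*(R)\int_{\mathcal A_R}f\le CR^\Lambda u_*(R)v_*(R)\le CR^{-\Gamma}.$$

Sum over dyadic $R$, and use the local finiteness of the energy on the remaining ball. ∎

## 4. A sweeping lemma

Let $\mathcal F^*(x,\sigma)=\sup_{s>0}(\sigma s-\mathcal F(x,s))$ for $\sigma\ge0$, and define $\mathcal G^*$ from $G$ in the same way. These functions are nonnegative and nondecreasing in $\sigma$, and they vanish at $\sigma=0$. By convexity of $\mathcal F(x,\cdot)$,

$$\mathcal F^*(x,f)=fu-\mathcal F(x,u),\qquad\mathcal F^*(x,\sigma)\ge\mathcal F^*(x,f)+u(\sigma-f).\tag{4.1}$$

Define

$$\mathcal J(\tilde f,\tilde g)=\iint K(x,y)\tilde f(x)\tilde g(y)\,dx\,dy-\int\mathcal F^*(x,\tilde f)\,dx-\int\mathcal G^*(x,\tilde g)\,dx.$$

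**Lemma 6.** *Suppose that $\pi$ has infinite mass. Then $\mathcal J(\tilde f,\tilde g)\le0$ whenever $0\le\tilde f\le f$ and $0\le\tilde g\le g$ have compact support in $\mathbb R^n_*$.*

*Proof.* Suppose that some such pair has $\mathcal J=\mathcal J_0>0$. Choose $L$ and $M$ so that it is supported in $\mathcal A_1$ and bounded by $M$. Call a nonnegative pair *admissible at scale $R$* if it is supported in $\mathcal A_R$ and

$$\tilde f\le\min(f,MR^{\kappa_1-n}),\qquad\tilde g\le\min(g,MR^{\kappa_2-n}),\qquad\mathcal J(\tilde f,\tilde g)\ge R^\Gamma\mathcal J_0.$$

We show that admissible pairs exist at every scale $R\ge1$.

Fix $R_1>1$. Since $\pi$ is infinite, neither $f$ nor $g$ vanishes almost everywhere outside $B_{LR_1}$. Hence there is $c_1>0$ such that every admissible pair at a scale $R\le R_1$ satisfies

$$K\tilde g\le u-c_1,\qquad K\tilde f\le v-c_1\qquad\text{on }\mathcal A_R.$$

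For $\rho\ge1$, put $f_\rho(x)=\rho^{\kappa_1-n}\tilde f(x/\rho)$ and $g_\rho(x)=\rho^{\kappa_2-n}\tilde g(x/\rho)$. Condition (F3) gives

$$\rho^n\mathcal F^*(\rho x,\rho^{\kappa_1-n}\sigma)\le\mathcal F^*(x,\sigma),$$

and likewise for $\mathcal G^*$. By (K3), the dilation multiplies the double integral in $\mathcal J$ by at least $\rho^\Gamma$. Therefore $\mathcal J(f_\rho,g_\rho)\ge\rho^\Gamma\mathcal J(\tilde f,\tilde g)$.

By (2.1), $Kg_\rho(\rho x)\le\rho^CK\tilde g(x)\le\rho^C(u(x)-c_1)$ for $x\in\mathcal A_R$. The functions $u,v$ are uniformly continuous on compact annuli. So there is $\rho_1>1$, independent of the pair and of $R\le R_1$, such that

$$Kg_\rho\le u,\qquad Kf_\rho\le v\qquad\text{on }\mathcal A_{\rho R}\quad(1\le\rho\le\rho_1).$$

By (4.1) and the first of these bounds, replacing $f_\rho$ by $\min(f_\rho,f)$ does not decrease $\mathcal J$. By the second, we may then replace $g_\rho$ by $\min(g_\rho,g)$. The resulting pair is admissible at scale $\rho R$. Finitely many such steps reach $R_1$, which was arbitrary.

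For an admissible pair at a large scale $R$, (2.3) and Lemma 5 give

$$R^\Gamma\mathcal J_0\le MR^{\kappa_2-n}\int_{\mathcal A_R}f(x)\int_{\mathcal A_R}K(x,y)\,dy\,dx\le CMR^{\kappa_2}v_*(R)\le C.$$

This fails as $R\to\infty$. ∎

## 5. Layers along rays

By (F2), $\bar F(t,\omega,s)=e^{-Bt}F(e^t\omega,s)$ is nondecreasing in $t$. Replace it by its left limit in $t$. This preserves (F1)–(F3). By continuity in $s$, it changes $f$ at only countably many points of each ray, so (1.1) still holds. Do the same for $G$.

Put $\bar f=e^{-Bt}f$ and $\bar g=e^{-At}g$. On bounded $t$-intervals, uniformly in $\omega$,

$$\bar f(t_2)-\bar f(t_1)\ge-C|u(t_2)-u(t_1)|\qquad(t_1<t_2).\tag{5.1}$$

Thus $\bar f$ is left-continuous and lower semicontinuous on each ray. Every statement in this section has an analogue for $g$ and $v$.

**Lemma 7.** *The variations of $u(\cdot,\omega)$ and $\bar f(\cdot,\omega)$ on any bounded interval are integrable in $\omega$.*

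*Proof.* The argument is an $L^1$ version of [5, Lemma 3.1]. For $0<\epsilon<1$, let $\Delta_\epsilon$ be the forward difference in $t$ with step $\epsilon$. Set

$$\Theta(T)=\iint_{|t|<T}\big(|\Delta_\epsilon u|+|\Delta_\epsilon v|\big)\,dt\,d\omega.$$

Constants in this proof are locally uniform in $T$.

We have $\int_{-T}^T\Delta_\epsilon\bar g\,dt=O(\epsilon)$ by telescoping, and (5.1) controls the negative part of $\Delta_\epsilon\bar g$. Hence

$$\iint_{|t|<T}|\Delta_\epsilon\bar g|\,dt\,d\omega\le C\Theta(T)+C\epsilon.$$

For $0<r<1$, split $u=u_1+u_2$ using the kernels $\theta_rK$ and $(1-\theta_r)K$. By (2.2), $|\Delta_\epsilon u_2|\le C\epsilon/r$. In $u_1$, translate both $t$ and $t'$ and use (2.1). This gives

$$|\Delta_\epsilon u_1|\le C\iint\theta_rK\,|\Delta_\epsilon\bar g|\,dt'd\omega'+C\epsilon.$$

Since $k(|\cdot|)$ is locally integrable, $\int\theta_rK(x,y)\,dx\to0$ as $r\to0$, locally uniformly in $y\ne0$. Treating $v$ in the same way, we obtain, for all small $r$,

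$$\Theta(T)\le\tfrac12\Theta(T+r)+C\epsilon/r.$$

The iteration lemma gives $\Theta(T)\le C\epsilon$.

As $u$ is continuous, its variation on $(-T,T)$ is at most $\liminf_{\epsilon\to0}\epsilon^{-1}\int_{-T}^T|\Delta_\epsilon u|\,dt$. Fatou's lemma proves the claim for $u$. The claim for $\bar f$ follows from (5.1) and local boundedness. ∎

A *layer* of $f$ is a component $I=(t_-,t_+)$, possibly unbounded, of an open set $\{t:\bar f(t,\omega)>\sigma\}$. It carries the labels $\omega$ and $\sigma>0$. We abbreviate

$$\sum_I:=\int_{\mathbb S^{n-1}}d\omega\int_0^\infty d\sigma\sum_{\text{components }I}.$$

Layers of $g$ are denoted by $J$. The endpoints of the layer through a given point are Borel functions of $(t,\omega,\sigma)$, since by left continuity infima of $\bar f$ over intervals are countable infima.

By Lemma 7 and the one-dimensional coarea formula, the layers meeting a given bounded interval have finite total $\sum_I$-measure. Hence all endpoint sums below converge absolutely.

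For $t\in I$, let

$$\phi_I(t)=\inf\{s>0:\bar F(t,\omega,s)>\sigma\},$$

and put $\phi_I=u$ at the finite endpoints of $I$. On $I$, the function $\phi_I$ is nonincreasing and $0\le\phi_I\le u$.

It remains nonincreasing on $\bar I$. At $t_-$ this follows from $\phi_I\le u$ and the continuity of $u$. At $t_+$, we have $\bar F(t,\omega,u(t_+))\le\bar f(t_+)\le\sigma$ for $t\in I$, so $\phi_I(t)\ge u(t_+)$.

Thus $\nu_I=-d\phi_I$ is a nonnegative measure on $\bar I$. For Lipschitz $z$ on $\bar I$ with bounded support,

$$[zu]_{t_-}^{t_+}=\int_Iz'\phi_I\,dt-\int z\,d\nu_I,\tag{5.2}$$

where infinite endpoints contribute zero.

The Legendre transform of a primitive is the integral of the generalized inverse. So, at a fixed point $x=e^t\omega$,

$$\int_0^\tau\phi_I(t)\,d\sigma=e^{-Bt}\mathcal F^*(x,e^{Bt}\tau)\qquad(0\le\tau\le\bar f(t,\omega)).\tag{5.3}$$

Define the measure $\nu_f=e^{\beta t}\sum_I\nu_I$ on $\mathbb R$.

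**Lemma 8.** *There is a nonnegative Radon measure $\mu_f$ on $\mathbb R$ such that, for compactly supported Lipschitz $\zeta$,*

$$\int\zeta\,d\nu_f=\int\zeta\,d\mu_f+\int\zeta\,\big(\kappa_1fu-\beta\mathcal F(x,u)\big)\,dx.\tag{5.4}$$

*Proof.* Let $\zeta\ge0$ and $z=e^{\beta t}\zeta$. Put $W=e^{-Bt}\mathcal F(x,u)$. By (4.1) and (5.3), $W=\int_0^{\bar f}(u-\phi_I)\,d\sigma$. Summing (5.2) gives the finite expression

$$\int\zeta\,d\nu_f=\int\Big(-\int z'W\,dt-\int z\bar f\,du\Big)d\omega.$$

By (F3) and the convexity of $\mathcal F(x,\cdot)$,

$$e^{\beta\epsilon}W(t+\epsilon)\ge W(t)+\bar f(t)\big(e^{\kappa_1\epsilon}u(t+\epsilon)-u(t)\big).$$

Multiply by $z/\epsilon$, integrate in $t$, and let $\epsilon\downarrow0$. On almost every ray, Fubini's theorem and left continuity give

$$\frac1\epsilon\int z\bar f\,\Delta_\epsilon u\,dt=\int\Big(\frac1\epsilon\int_{t-\epsilon}^tz\bar f\Big)du(t)\longrightarrow\int z\bar f\,du.$$

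Hence

$$-\int z'W\,dt-\int z\bar f\,du\ge\int z(\kappa_1\bar fu-\beta W)\,dt.$$

Integrating in $\omega$ shows that the measure $\mu_f$ defined by (5.4) is nonnegative. ∎

## 6. An inequality for two intervals

Fix $T\ge0$, $0<\delta\le1$ and $0<\xi\le1/10$. From now on, constants are independent of these parameters. Put

$$\ell=\xi\delta,\qquad r=\ell^2,\qquad S=[T,T+3\delta],\qquad S'=[T+\delta/2,T+5\delta/2].$$

Let $\eta$ be smooth and nonincreasing, with $\eta=1$ for $t\le T+\delta$ and $\eta=0$ for $t\ge T+2\delta$. Choose it so that $w=-\eta'$ satisfies $w\le C/\delta$ and $|w'|\le C/\delta^2$.

The *core* of an open interval $I$ is $I^0=\{t:(t-\ell,t+\ell)\subset I\}$. If $|I|\ge2\ell$, let $P_I$ be the nearest-point projection onto $I^0$. Otherwise $I^0$ is empty, and we let $P_I$ be constant, equal to the midpoint $m_I$. Put $\eta_I=\eta\circ P_I$. On $\bar I$,

$$|P_It-t|\le\ell,\qquad\eta_I'=-w\mathbf 1_{I^0}\quad\text{a.e.}$$

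Viewed as a velocity, $\eta_I$ translates a short interval rigidly and compresses only the core of a long one.

**Lemma 9.** *Let $H\ge0$ be locally Lipschitz on $\mathbb R^2$, satisfy (2.1), and vanish for $|t-t'|\ge r$. Let $I,J$ be open intervals with $|I|\ge|J|$. Then*

$$\begin{aligned}&\iint_{I\times J}\Big(\partial_t\big[(\eta_I(t)-\eta_J(t'))H\big]+\eta_J'(t')H\Big)\\&\qquad\ge-\iint_{I^0\times J^0}w(t')H-C\xi\min(|I|,\ell)\sum_{t_*\in\partial I\cap S'}\int_JH(t_*,\tau)\,d\tau.\end{aligned}$$

*Proof.* Write $I=(t_-,t_+)$.

*Case 1: $|I|<2\ell$.* Both cores are empty, and the left side equals

$$(\eta(m_I)-\eta(m_J))\int_{|\tau|<|J|/2}\big[H(t_+,m_J+\tau)-H(t_-,m_J-\tau)\big]\,d\tau.$$

If this is nonzero, then $|m_I-m_J|\le3\ell$ and $t_\pm\in S'$. In particular $|\eta(m_I)-\eta(m_J)|\le C\xi$.

Suppose that $d=m_I-m_J\ge0$, so that the first factor is nonpositive. The values of $t-t'$ at the two points in the bracket are $d+(|I|/2-\tau)$ and $d-(|I|/2-\tau)$. Since $|I|/2-\tau\ge0$, the first is at least as large in modulus. By (2.1), the bracket is at most $C|I|H(t_-,m_J-\tau)$. This proves the claim. For $d\le0$, exchange the roles of the two endpoints.

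*Case 2: $|I|\ge2\ell$.* The left side equals $D_++D_--\iint_{I\times J^0}w(t')H$, where

$$D_+=\int_J\big(\eta(t_+-\ell)-\eta_J(\tau)\big)H(t_+,\tau)\,d\tau,$$

$$D_-=\int_J\big(\eta_J(\tau)-\eta(t_-+\ell)\big)H(t_-,\tau)\,d\tau.$$

Terms belonging to infinite endpoints are absent. The set $I\setminus I^0$ consists of one collar of length $\ell$ at each finite endpoint. We show that each of $D_\pm$ compensates for its collar.

For $t\in(t_+-\ell,t_+)$ and $t'\in J^0$, put $\tau=t'+t_+-t$. Then $\tau\in J$ by the definition of the core. Also $H(t,t')\le e^{C\ell}H(t_+,\tau)$ by (2.1). Thus

$$\int_{t_+-\ell}^{t_+}\int_{J^0}w(t')H\,dt'dt\le e^{C\ell}\int_JH(t_+,\tau)\int_{J^0\cap(\tau-\ell,\tau)}w(t')\,dt'\,d\tau.$$

We have $P_J\tau\ge\tau-\ell$, and every point of $J^0$ to the left of $\tau$ is at most $P_J\tau$. So the inner integral is at most $\eta(\tau-\ell)-\eta_J(\tau)$, a number in $[0,C\xi]$.

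Where $H(t_+,\tau)\ne0$, we also have

$$|\eta(\tau-\ell)-\eta(t_+-\ell)|\le Cr/\delta=C\xi\ell.$$

The collar integral is therefore at most $D_++C\xi\ell\int_JH(t_+,\tau)\,d\tau$. If $t_+\notin S'$, then $\eta$ is constant within distance $2\ell$ of $t_+$, and both $D_+$ and the collar integral vanish.

For the left collar, put $\tau=t'-(t-t_-)$ and use

$$\int_{J^0\cap(\tau,\tau+\ell)}w\le\eta_J(\tau)-\eta(\tau+\ell).$$

The same argument gives the bound with $D_-$. Adding the two bounds proves the lemma. ∎

## 7. Proof of Theorem 1

Define the nonzero Radon measure

$$Q=\tfrac\Gamma2E+\mu_f+\mu_g$$

on $\mathbb R$. Let $\pi_*=\pi$ if $\pi$ is finite, and $\pi_*=\langle h\rangle^N\pi$ otherwise. By Lemma 5,

$$\varepsilon(T):=\pi_*\{\max(t,t')\ge T\}\downarrow0\qquad(T\to\infty).$$

For $j\ge1$, let $\chi$ be $0$ on $(-\infty,-j-1]$, $1$ on $[-j,\infty)$, and linear in between. Constants will not depend on $j$. Put

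$$\zeta_I=\chi+\eta_I-1,\qquad\zeta=\chi+\eta(\cdot+\ell)-1.$$

On $\bar I$ these functions have bounded support, and $0\le\zeta\le\zeta_I\le\zeta+C\xi\mathbf 1_S$.

We collect errors in the weight

$$\mathcal E(t,t')=\xi\mathbf 1_S(t)+\xi\mathbf 1_S(t')+\mathbf 1_{\{\min(t,t')\le-j\}}+r^{-1}\mathbf 1_{\{|h|\ge r/2,\ \max(t,t')\ge T\}}.$$

Then $|\zeta(t)-\zeta(t')|\le C\mathcal E$. Moreover $\int\mathcal E\,d\pi\le C\,\mathrm{Err}$, where

$$\mathrm{Err}:=\xi Q(S)+E((-\infty,-j])+r^{-N-1}\varepsilon(T).$$

In particular, $E_f=\int\zeta fu$ and $E_g=\int\zeta gv$ satisfy

$$|E_f-E_g|\le C\,\mathrm{Err}.\tag{7.1}$$

We estimate, from above and from below, the sum of

$$\mathcal S_f=\sum_I\big[e^{\beta t}\zeta_Iu\big]_{\partial I}\qquad\text{and}\qquad\mathcal S_g=\sum_J\big[e^{\alpha t'}\zeta_Jv\big]_{\partial J}.$$

Here a bracket denotes the value at the right endpoint minus the value at the left endpoint.

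**Step 1: the upper bound.** Put $f^0(x)=e^{Bt}\inf_{|\tau|<\ell}\bar f(t+\tau,\omega)$, so that $0\le f^0\le f$. Define $g^0$ similarly. Except for at most one level $\sigma$, the point $t$ lies in the core of a layer exactly when $\sigma<e^{-Bt}f^0(x)$.

Apply (5.2) with $z=e^{\beta t}\zeta_I$, for which

$$z'=e^{\beta t}(\beta\zeta_I+\chi'-w\mathbf 1_{I^0}).$$

Use (5.3), the bounds on $\zeta_I$, and the facts $\nu_I\ge0$ and $0\le\phi_I\le u$. We get

$$\mathcal S_f\le\beta\int\zeta\mathcal F^*(x,f)\,dx-\int w\mathcal F^*(x,f^0)\,dx-\int\zeta\,d\nu_f+C\,\mathrm{Err}.$$

By (4.1) and (5.4), this becomes

$$\mathcal S_f\le(\beta-\kappa_1)E_f-\int\zeta\,d\mu_f-\int w\mathcal F^*(x,f^0)\,dx+C\,\mathrm{Err}.\tag{7.2}$$

The analogous bound holds for $\mathcal S_g$.

**Step 2: the lower bound for one pair of layers.** On two fixed rays, put $H=e^{\beta t+\alpha t'}K$. It satisfies (2.1) and (2.2). By (K3),

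$$(\partial_t+\partial_{t'})H\ge(\alpha+\beta-\Lambda)H.\tag{7.3}$$

The equations (1.1) read

$$e^{\beta t}u=\sum_J\int_JH\,dt',\qquad e^{\alpha t'}v=\sum_I\int_IH\,dt.$$

By Tonelli's theorem, applied at each endpoint separately, $\mathcal S_f+\mathcal S_g=\sum_I\sum_JD(I,J)$ with absolute convergence, where

$$D(I,J)=\int_J[\zeta_IH]_{\partial I}\,dt'+\int_I[\zeta_JH]_{\partial J}\,dt.$$

For the moment, replace $k(\cdot)$ by $k(\max(\cdot,\epsilon))$. This preserves (2.1) and (2.2). It also preserves (7.3), since it only replaces a nonpositive logarithmic derivative of $k$ by zero. Now $H$ is locally Lipschitz. For almost every pair of layers the following integral converges absolutely, and

$$D(I,J)=\iint_{I\times J}\Big(\zeta_J(t')(\partial_t+\partial_{t'})H+\mathcal R(\zeta_I,\zeta_J;H)\Big),$$

where

$$\mathcal R(z_1,z_2;H)=(z_1(t)-z_2(t'))\,\partial_tH+(z_1'(t)+z_2'(t'))H.$$

Suppose that $|I|\ge|J|$. By (7.3), the first term in the integrand is at least $\big((\alpha+\beta-\Lambda)\zeta(t)-C\mathcal E\big)H$. By linearity,

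$$\mathcal R(\zeta_I,\zeta_J;H)=\mathcal R(\chi,\chi;H)+\mathcal R(\eta_I,\eta_J;(1-\theta_r)H)+\mathcal R(\eta_I,\eta_J;\theta_rH).$$

We treat the three terms in turn.

* The first vanishes unless $\min(t,t')\le-j$. Its modulus is at most $CH$, by (2.2) and $|\chi(t)-\chi(t')|\le\langle h\rangle$.
* The second vanishes unless $|h|\ge r/2$ and $\max(t,t')\ge T$. Its modulus is at most $CH/r$, by (2.2).
* The third is the integrand of Lemma 9 for the kernel $\theta_rH$. This kernel satisfies (2.1) because $\theta$ is nonincreasing.

Put $\underline w=\min(w(t),w(t'))$. For $|h|\le r$ we have $w(t')\le\underline w+C\xi^2\mathbf 1_S(t')$. Altogether,

$$\begin{aligned}D(I,J)\ge{}&\iint_{I\times J}\big((\alpha+\beta-\Lambda)\zeta(t)-C\mathcal E\big)H-\iint_{I^0\times J^0}\underline wH\\&-C\xi\min(|I|,\ell)\sum_{t_*\in\partial I\cap S'}\int_JH(t_*,t')\,dt'.\end{aligned}\tag{7.4}$$

If $|J|>|I|$, exchange the two variables. This gives the same bound, with the last term taken over $\partial J$.

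Inequality (7.4) contains no derivative of $H$. Letting $\epsilon\downarrow0$, dominated convergence proves it for the original kernel.

**Step 3: summation.** The endpoint errors over $\partial I$ sum to at most $C\xi Z_f$, where

$$Z_f=\sum_I\min(|I|,\ell)\sum_{t_*\in\partial I\cap S'}e^{\beta t_*}u(t_*).$$

For $t\in I$ with $|t-t_*|<\ell$, we have $t\in S$ and

$$u(t_*)=\phi_I(t_*)\le u(t)+\nu_I(S).$$

These $t$ form a set of length $\min(|I|,\ell)$. Integrating over it, and using $\nu_f\le\mu_f+\kappa_1E$, gives

$$Z_f\le C\big(E(S)+\nu_f(S)\big)\le CQ(S).$$

The errors over $\partial J$ are bounded in the same way. Summing (7.4) therefore yields

$$\mathcal S_f+\mathcal S_g\ge(\alpha+\beta-\Lambda)E_f-\iint\underline w\,Kf^0g^0\,dx\,dy-C\,\mathrm{Err}.\tag{7.5}$$

Combining (7.1), (7.2) and (7.5), we obtain

$$\int\zeta\,dQ\le\mathcal B+C\,\mathrm{Err},$$

where

$$\mathcal B=\iint\underline w\,Kf^0g^0\,dx\,dy-\int w\big(\mathcal F^*(x,f^0)+\mathcal G^*(x,g^0)\big)\,dx.$$

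By the layer-cake formula,

$$\mathcal B=\int_0^\infty\mathcal J\big(f^0\mathbf 1_{\{w>\tau\}},\,g^0\mathbf 1_{\{w>\tau\}}\big)\,d\tau.$$

If $\pi$ is infinite, Lemma 6 gives $\mathcal B\le0$. If $\pi$ is finite, then $\mathcal B\le C\delta^{-1}\varepsilon(T)$ directly. In both cases, $\int\zeta\,dQ\le C\,\mathrm{Err}$.

**Step 4: conclusion.** We have $\zeta=1$ on $[-j,T]$. By (1.2), $E((-\infty,-j])\to0$ as $j\to\infty$. Hence $\Theta(T):=Q((-\infty,T])$ satisfies

$$\Theta(T)\le C\xi\,Q([T,T+3\delta])+C(\xi\delta)^{-2N-2}\varepsilon(T).$$

In particular, $\Theta$ is finite. Fix $\xi$ with $C\xi\le1/2$. Then, for all $T\ge0$ and $0<\delta\le1$,

$$\Theta(T)\le\tfrac12\Theta(T+3\delta)+C\delta^{-2N-2}\varepsilon(T).$$

Since $\varepsilon$ is nonincreasing, the iteration lemma on $[T,T+1]$ gives $\Theta(T)\le C\varepsilon(T)$. Letting $T\to\infty$, we find $Q=0$, a contradiction.

It remains to prove the last sentence of the theorem. Suppose that $\psi$ is bounded, $A,B>\Lambda-n$ and $pq<1$. Then $F$ also has type $(B,q')$ with $q'=1/p$. Since $\frac1{p+1}+\frac1{q'+1}=1$, the new gap is at least $n+\min(A,B)-\Lambda>0$. The case already proved applies. ∎

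## 8. Proofs of the corollaries

Let $K_0$ denote the Newton kernel.

**Lemma 10.** *If $n\ge3$ and (1.5) holds, then $K_V$ satisfies (K1) and (K2), with $\psi=\log(K_V/K_0)$.*

*Proof.* The Newton kernel satisfies (K1), and $\psi$ is symmetric. Any two points $x,z$ can be joined by a path of length at most $C|x-z|$ that avoids the open ball of radius $\min(|x|,|z|)$. So it suffices to prove $|x||\nabla_x\psi|\le C$. The class (1.5) is invariant under scaling, so we may assume $|y|=1$.

On $B_{1/2}(y)$ we have $K_V\le K_{-c_0/|x|^2}\le CK_0$. There, the difference $U=K_V(\cdot,y)-K_0(\cdot,y)$ satisfies $\Delta U=VK_V(\cdot,y)$ in distributions. Hence

$$|U|+|\Delta U|\le C|x-y|^{2-n}.$$

Write $U$ as a Newton potential plus a harmonic function. This gives

$$|U|\le C|x-y|^{3-n},\qquad|\nabla U|\le C|x-y|^{2-n}\qquad\text{on }B_{1/4}(y).$$

On a fixed smaller ball $B_d(y)$ we therefore have $|U|\le K_0/2$ and $|\nabla_x\psi|\le C$.

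For $x\notin B_d(y)$, both kernels are positive solutions of their homogeneous equations on $B_{c|x|}(x)$, with $c=c(d)>0$. Harnack's inequality and the interior gradient estimate bound both logarithmic gradients by $C/|x|$. ∎

**Proof of Corollary 2.** Suppose first that $A,B>-n$. By (1.4), $s^{-q-1}\int_0^sF_0$ is nonincreasing. Together with the bound on $b$, this gives (F3). So $F$ has type $(B,q)$, and likewise $G$ has type $(A,p)$. Theorem 1 applies.

Suppose instead that $B\le-n$; the case $A\le-n$ is symmetric. Bounded $\psi$ forces $\Lambda\ge0$, and (1.3) gives $\kappa_2>\Lambda$. So $G$ has type $(A,p)$.

Since $K_R\ge cR^{-\Lambda}$ on $B_R$, we have $v\ge cR^{-\Lambda}\ge s_0R^{-\kappa_2}$ on $\mathcal A_R$ for large $R$. Estimate (3.2) for $G$ gives $\int_{\mathcal A_R}g\ge cR^{\kappa_2}$. Then $u_*(R)\ge cR^{\kappa_2-\Lambda}$, which contradicts the boundedness of $u_*$.

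The kernels of [5, Theorem 1.1] satisfy (K1)–(K3) with $\psi=0$ and $N=\Lambda$.

In [5, Theorem 1.2], $0\le V\in C^1(\mathbb R^n)$, the function $|x|^2V$ is bounded, and $V$ and $|\widetilde V|$ have bounded Newton potentials, where $\widetilde V=2V+x\cdot\nabla V$. Under these assumptions, Lemmas 10.1 and 10.2 of [5] give

$$cK_0\le K_V\le K_0,\qquad(x\cdot\nabla_x+y\cdot\nabla_y)K_V=-(n-2)K_V-K_V\widetilde VK_V,$$

where the last term is a composition of kernels. With Lemma 10 above, this gives (K1)–(K3) with bounded $\psi$ and

$$\Lambda=n-2+\sup_{x\ne y}\frac{(K_V\widetilde V_+K_V)(x,y)}{K_V(x,y)}.$$

For this $\Lambda$, (1.3) is exactly the gap condition of that theorem. ∎

**Proof of Corollary 3.** For $\rho\ge1$, the potential $V_\rho=\rho^2V(\rho\,\cdot)$ is at most $V$. Hence

$$\rho^{n-2}K_V(\rho x,\rho y)=K_{V_\rho}(x,y)\ge K_V(x,y).$$

This is (K3) with $\Lambda=n-2$, and Lemma 10 gives (K1) and (K2). If a solution exists, neither $a$ nor $b$ vanishes almost everywhere. So the growth hypothesis holds, and Theorem 1 applies. ∎

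**Proof of Corollary 4.** As at the end of Section 7, we may assume $pq\ge1$. The functions $u,v$ are continuous, and superharmonic away from the origin. They are therefore superharmonic on $\mathbb R^n$, and their Riesz measures have no atom at the origin.

The Riesz decomposition gives $f,g\in L^1_{\rm loc}(\mathbb R^n)$ and

$$u=c_1+K_0g,\qquad v=c_2+K_0f,\qquad c_1,c_2\ge0.$$

In particular, (1.2) holds.

The bounded functions $c_1+u_*$ and $c_2+v_*$ satisfy (3.1). Since $F$ and $G$ do not vanish almost everywhere, the proof of the decay bounds in Lemma 5 applies to these functions. It gives $c_1=c_2=0$. Thus $(u,v)$ solves (1.1), contradicting Theorem 1. ∎
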